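\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\uR{\underline{R}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Potentials of It\^o processes with Morrey drift]
{On potentials of It\^o processes with Morrey drift: the best exponent and drifts of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{It\^o processes with singular drift, Aleksandrov estimates, Green's functions}
\subjclass[2010]{60H10, 60J60, 35K10}

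\begin{abstract}
Krylov estimated the potentials of uniformly nondegenerate It\^o processes through $L_{p,q}$-norms with $d_0/p+1/q\le1$, for an unspecified $d_0<d$ and a drift that is small in a Morrey class. We find the infimum of the values of $d_0$ admissible for small drifts. It is the critical exponent of the elliptic Aleksandrov estimate, recently computed by Chen, Trudinger, and Wang. We also prove that some $d_0<d$ is admissible however large the Morrey norm of the drift is, and that the summability required of the drift in this second result cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge2$ and a number $\delta\in(0,1)$, and write $\bS_\delta$ for the symmetric $d\times d$ matrices with spectrum in $[\delta,\delta^{-1}]$. We consider It\^o processes
\begin{equation}\label{proc}
x_t=\int_0^t\sigma_s\,dw_s+\int_0^tb_s\,ds .
\end{equation}
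Here $w_t$ is a $d$-dimensional Wiener process with respect to a complete filtration $\cF_t$, the coefficients are progressively measurable, $\sigma_t\in\bS_\delta$, and $b_t$ is locally integrable in $t$. Our subject is the estimate
\begin{equation}\label{est}
E\int_0^\infty e^{-t}f(t,x_t)\,dt\le N\|f\|_{L_{p,q}} .
\end{equation}
Call $d_0$ \emph{admissible} for a class of processes if \eqref{est} holds uniformly in this class whenever $d_0/p+1/q\le1$.

Suppose that $|b_t|\le h(t,x_t)$ and
\begin{equation}\label{p0}
p_0,q_0\in(1,\infty),\qquad \frac d{p_0}+\frac1{q_0}=1 .
\end{equation}
For $h\in L_{p_0,q_0}$, estimates with $d_0=d$ are known from \cite{Na,Kr20}. The main result of Krylov \cite[Theorem 4.8]{Kr21} gives an admissible $d_0<d$ under two hypotheses. The first is the Morrey condition
\begin{equation}\label{morrey}
\|h\|^{q_0}_{L_{p_0,q_0}(C_R(t,x))}\le KR\quad\text{for all }(t,x)\in\bR^{d+1}
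\end{equation}
on parabolic cylinders of every radius $R$. The second is that for small $R$ the constant $K$ is sufficiently small. The number $d_0$ comes from Gehring's lemma, which does not identify it. We improve this theorem in two ways.

First, we find the best $d_0$. There is an explicit number $d_*=d_*(d,\delta)$, given in \eqref{dstar}, such that every $d_0>d_*$ is admissible for sufficiently small drifts (Theorem \ref{thA}), while no $d_0<d_*$ is admissible even for $b=0$ (Theorem \ref{thS1}). For example, $d_*=2/(1+\delta^4)$ if $d=2$. The key is the inequality
$$
(\max v_-)^{r+1}\le N\int(\partial_tv)_+\big(\cP(D^2v)\big)_+^r\,dxdt
$$
for $r$ slightly larger than $d_*$, where $\cP$ is Pucci's minimal operator. It is proved in Section \ref{sec3}.

Second, we remove the smallness hypothesis. For every finite $K$, condition \eqref{morrey} alone yields an admissible $d_0<d$ (Theorem \ref{thB}). For this we show in Section \ref{sec2} that a drift bounded in $L_{p_0,q_0}$ cannot expel the process from the unit ball arbitrarily fast. The proof follows the quantiles of $|x_t|^2$ and finds one on which the drift has little effect.

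Both theorems are proved in Section \ref{sec4}. In Section \ref{sec5} we show that in the second one $d_0$ has to approach $d$ as $K\to\infty$, and that the result fails when $d/p_0+1/q_0>1$. Section \ref{sec6} contains the corresponding maximum principles.

We do not treat the endpoint $d_0=d_*$, and we do not find the best $d_0$ for a given large $K$. Also, $d_*$ is optimal for the family of exponents $d_0/p+1/q\le1$ as a whole. For fixed $\delta$ and a fixed finite $q$, we do not claim that the resulting range of $p$ is the largest possible.

Lowering the exponent in Aleksandrov's estimate goes back to Fabes and Stroock \cite{FS}; see \cite{CKS} for parabolic equations with bounded drift. After \cite{Kr21}, Krylov treated wider classes of small drifts, still with an unspecified $d_0$ \cite{Kr21b,Kr23,Kr26}. The best exponent in the \emph{elliptic} estimate is the subject of Pucci's conjecture \cite{Pu}. It was proved in the plane in \cite{AIM}, and recently in all dimensions by Chen, Trudinger, and Wang \cite{CTW} and by Hung and Wu \cite{HW}. The number $d_*$ is the elliptic threshold found in \cite{CTW}. From that preprint we take the matrix inequalities quoted in Theorem \ref{thCTW}, the elliptic counterexamples, and the idea of combining Morse inequalities with an obstacle problem. What we add in Section \ref{sec3} is the time variable. For parabolic equations in one space dimension, Dong and Li \cite{DL} found the order in which the best exponent depends on the ellipticity.

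A maximum principle with $p=q<d+1$ for $p_0=q_0=d+1$ and arbitrary $K$ is stated by G.~Chen \cite{Ch}. There the drift is absorbed by making a radius small. We are unable to justify that step, because \eqref{morrey} is invariant under dilations, and we do not use it. Large drifts in $L_d$ were handled for elliptic equations by Safonov \cite{Sa}, and our search for a layer where the drift is small is in the spirit of his work.

We use the following notation:
$$
B_R=\{x\in\bR^d:|x|<R\},\quad C_{T,R}=[0,T)\times B_R,\quad C_R=C_{R^2,R},
$$
and $C_R(t,x)=(t,x)+C_R$. The parabolic boundary $\partial'C_{T,R}$ consists of the points of the closure with $t=T$ or $|x|=R$. Spatial derivatives are denoted by $Du$ and $D^2u$, Lebesgue measure by $|S|$, and the average of $f$ over $S$ by $(f)_S$. As in \cite{Kr21},
$$
\|f\|_{L_{p,q}}=\big\|\,\|f\|_{L_p(dx)}\big\|_{L_q(dt)}\ \ (p\ge q),\qquad
\|f\|_{L_{p,q}}=\big\|\,\|f\|_{L_q(dt)}\big\|_{L_p(dx)}\ \ (p\le q).
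$$

For a stopping time $\gamma$, let $\tau_R^\gamma$ be the first time after $\gamma$ at which $(t,x_t)$ leaves $C_R(\gamma,x_\gamma)$, and let $\tau_R=\tau_R^0$. Statements involving $\gamma$ are meant almost surely on $\{\gamma<\infty\}$. Conditioning on $\cF_\gamma$ and moving the origin to $(\gamma,x_\gamma)$ preserves the form \eqref{proc}, and we use the resulting conditional versions of our estimates freely. The dilation $x_t\mapsto R^{-1}x_{R^2t}$ also preserves this form, as well as the constant in \eqref{morrey}.

\section{Exit times of processes with large drift in $L_{p_0,q_0}$}\label{sec2}

In this section \eqref{p0} holds, $\|\cdot\|$ is the norm in $L_{p_0,q_0}$, and
$$
\theta=d/p_0=1-1/q_0,\qquad m=\max(p_0,q_0),\qquad N_0=d\delta^{-2}.
$$
Constants $N$ depend only on $d,\delta,p_0$. For disjoint Borel sets $S_i\subset\bR^{d+1}$ and disjoint intervals $J_i$, the definition of the norm and the reverse Minkowski inequality give
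\begin{equation}\label{super}
\sum_i\|fI_{S_i}\|^m\le\|f\|^m,\qquad
\sum_i\|fI_{J_i\times\bR^d}\|^{q_0}\le\|f\|^{q_0}.
\end{equation}
We rely on the following consequence of Theorems 4.3 and 4.5 of \cite{Kr20}.

\begin{theorem}\label{thK}
Let $p,q\in[1,\infty]$ satisfy $d/p+1/q=1$, let $\gamma$ be a stopping time, and put $B=E\int_0^\gamma|b_t|\,dt$. Then for Borel $f\ge0$
$$
E\int_0^\gamma f(t,x_t)\,dt\le N(d,\delta)\big((E\gamma)^{1/2}+B\big)^{d/p}\|f\|_{L_{p,q}}.
$$
If $|b_t|\le h(t,x_t)$ for $t<\gamma$, the same holds with $\|h\|^{q_0}$ in place of $B$ and with $N=N(d,\delta,p_0)$.
\end{theorem}

The result of this section needs a bound on $h$ in one cylinder only, and this bound may be large.

\begin{theorem}\label{thE}
Let $|b_t|\le h(t,x_t)$ and $\|hI_{C_R}\|^{q_0}\le KR$ for some $R,K\in(0,\infty)$. Then
$$
P(\tau_R>\varkappa R^2)\ge\varkappa,\qquad\text{where}\quad
\varkappa=\exp\big(-N(1+K)^m\big).
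$$
\end{theorem}

We begin with some reductions and two lemmas. By dilation assume that $R=1$. Redefining $b_t$ as zero for $t\ge\tau_1$ does not change $\tau_1$. We do so, and assume that $h=0$ outside $C_1$.

For $t\in[0,1]$ put $y_t=|x_t|^2$. The drift of $y_t$ is bounded in absolute value by
$$
c_t=2|x_t|h(t,x_t)+N_0 .
$$
Its local martingale part is a martingale, and $4\delta^2y_t\,dt\le d\langle y\rangle_t\le4\delta^{-2}y_t\,dt$. For $\ell\in(0,1)$ define
$$
Y_t(\ell)=\inf\{s:P(y_t\le s)\ge\ell\},\qquad
\Lambda_t(\ell)=\int_0^\ell Y_t(u)\,du,
$$
$$
U(\ell)=E\int_0^1|x_t|h(t,x_t)I_{y_t<Y_t(\ell)}\,dt .
$$
Thus $P(y_t<Y_t(\ell))\le\ell\le P(y_t\le Y_t(\ell))$. Theorem \ref{thK} shows that
\begin{equation}\label{U0}
U(\ell)\le E\int_0^1c_t\,dt\le N(1+K).
\end{equation}
It also shows that $P(y_t=\beta_t)=0$ for almost all $t$ whenever $\beta_t$ is a nonrandom Borel function.

\begin{lemma}\label{lemQ}
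The function $t\mapsto\Lambda_t(\ell)$ is continuous on $[0,1]$, its total variation is at most $4U(\ell)+2N_0\ell$, and
\begin{equation}\label{Lam}
\Lambda_t(\ell)\le2U(\ell)+N_0\ell t .
\end{equation}
\end{lemma}

\begin{proof}
The number $\Lambda_t=\Lambda_t(\ell)$ is the minimum of $E\chi y_t$ over random variables $\chi\in[0,1]$ with $E\chi=\ell$. This gives continuity. The minimum is attained at a function $\chi_t$ of $y_t$ that vanishes for $y_t>Y_t(\ell)$. Hence for $t'>t$
$$
\Lambda_{t'}-\Lambda_t\le E\chi_t(y_{t'}-y_t)\le E\chi_t\int_t^{t'}c_s\,ds .
$$
In particular, $\Lambda_t-E\int_0^tc_s\,ds$ is nonincreasing. So $\Lambda_t$ is differentiable almost everywhere, and its increments do not exceed the integrals of its derivative. At Lebesgue points of the map $t\mapsto c_t\in L_1(\Omega)$, the derivative is at most $E\chi_tc_t$. Therefore
$$
\Lambda_t-E\int_0^tc_sI_{y_s<Y_s(\ell)}\,ds
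$$
is nonincreasing. The subtracted term is nondecreasing and is at most $2U(\ell)+N_0\ell t$. Since $\Lambda_t\ge0=\Lambda_0$, both bounds follow.
\end{proof}

The next lemma is a version of Theorem \ref{thK} for the fraction $\ell$ of the distribution nearest to the origin. The factor $\ell$ on the right is essential.

\begin{lemma}\label{lemP}
Let $\ell\le1/8$ and $V=1+U(4\ell)/\ell$. For Borel $f\ge0$ vanishing outside $C_1$,
\begin{equation}\label{sub}
E\int_0^1|x_t|f(t,x_t)I_{y_t<Y_t(\ell)}\,dt\le N\ell(V+K)^\theta\|f\|.
\end{equation}
\end{lemma}

\begin{proof}
Take $\eps\in(0,1)$ and define nonrandom continuous functions
$$
\alpha_t=\frac{\Lambda_t(2\ell)-\Lambda_t(\ell)}\ell-\eps,\qquad
\beta_t=\frac{\Lambda_t(4\ell)-\Lambda_t(3\ell)}\ell,\qquad
\rho_t=\beta_t-\alpha_t .
$$
We have $Y_t(\ell)\le\alpha_t+\eps\le Y_t(2\ell)$ and $Y_t(3\ell)\le\beta_t\le Y_t(4\ell)$. So $\rho_t\ge\eps$, and
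\begin{equation}\label{mass}
P(y_t<\beta_t)\le4\ell\ \ \text{for all }t,\qquad
P(\alpha_t<y_t<\beta_t)\ge\ell\ \ \text{for a.e. }t.
\end{equation}
By Lemma \ref{lemQ} the measure
$$
\mu(dt)=|d\alpha_t|+|d\beta_t|+\ell^{-1}Ec_tI_{y_t<\beta_t}\,dt
$$
satisfies $\mu([0,1])\le NV$. In particular, $\beta_t+\rho_t\le NV$. Put $Z_t=(y_t-\alpha_t)/\rho_t$.

\emph{Step 1.} We claim that
\begin{equation}\label{gap}
\int_0^1\frac{\beta_t}{\rho_t}\,dt\le NV .
\end{equation}
Let $\phi(z)=\int_0^1(u-z)_+\,du$. Then $\phi''=I_{(0,1)}$, and both $|\phi'|$ and $|\phi-z\phi'|$ are bounded by $I_{z<1}$. By the It\^o--Tanaka formula, with $\phi$ and its derivatives evaluated at $Z_t$,
$$
d(\rho_t\phi)=\phi'\,(dy_t-d\alpha_t)+(\phi-Z_t\phi')\,d\rho_t+\frac{\phi''}{2\rho_t}\,d\langle y\rangle_t .
$$
Also $0\le\rho_t\phi(Z_t)\le\beta_tI_{y_t<\beta_t}$. Taking expectations and using the first part of \eqref{mass}, we get
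$$
2\delta^2E\int_0^1\frac{y_t}{\rho_t}I_{\alpha_t<y_t<\beta_t}\,dt
\le4\ell\beta_1+N\ell\mu([0,1])\le N\ell V .
$$
By the second part of \eqref{mass}, $\int_0^1(\alpha_t)_+\rho_t^{-1}dt\le NV$. This proves \eqref{gap}, because $\beta_t\le(\alpha_t)_++\rho_t$.

\emph{Step 2.} The measure $\nu(dt)=\mu(dt)+\beta_t\rho_t^{-1}dt$ has no atoms, and its mass is at most $NV$. Divide $[0,1]$ into finitely many consecutive intervals $J$ with
$$
\int_J\rho_t^{-1}\,\nu(dt)\le1,
$$
where equality holds for all but the last one. Let $\rho_J$ and $\beta_J$ be the maxima of $\rho$ and $\beta$ on $J$.

As $|d\rho|\le d\nu$, we have $\rho\ge\rho_J/e$ on $J$. Hence $\rho_J\le e\nu(J)$ for all intervals but the last, and $\sum_J\rho_J\le NV$. Furthermore, the oscillation of $\beta$ on $J$ is at most $\nu(J)\le\rho_J$, and $\int_J\beta_t\,dt\le\rho_J^2$. Thus $\beta_J|J|\le\rho_J^2+\rho_J|J|\le(\rho_J+|J|)^2$, and
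\begin{equation}\label{sumJ}
\sum_J(\beta_J|J|)^{1/2}\le NV .
\end{equation}

\emph{Step 3.} Fix $J=[s,s']$. Let $A_J$ be the event that $Z_t\le0$ for some $t\in J$. Let $\gamma$ be the first such $t$, with $\gamma=s'$ outside $A_J$. Take a smooth $\zeta:\bR\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. It\^o's formula and \eqref{mass} give
\begin{align*}
P(A_J)\le E\zeta(Z_\gamma)
&\le4\ell+NE\int_JI_{0<Z_t<1}
\Big(\frac{c_t\,dt+|d\alpha_t|+|d\beta_t|}{\rho_t}+\frac{\beta_t\,dt}{\rho_t^2}\Big)\\
&\le4\ell+N\ell\int_J\rho_t^{-1}\,\nu(dt)\le N\ell .
\end{align*}

Write $f_J=fI_{J\times\bR^d}$ and $K_J=\|hI_{J\times\bR^d}\|^{q_0}$. If $f_J(t,x_t)\ne0$ and $y_t<\alpha_t$, then $|x_t|\le\min(1,\beta_J)^{1/2}\le\min(1,\beta_J)^{\theta/2}$. So the conditional version of Theorem \ref{thK} on $[\gamma,s']$ yields
$$
E\int_J|x_t|f(t,x_t)I_{y_t<\alpha_t}\,dt
\le N\ell\big((\beta_J|J|)^{1/2}+K_J\big)^\theta\|f_J\| .
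$$
Sum over $J$, using H\"older's inequality with exponents $1/\theta$ and $q_0$ together with \eqref{super} and \eqref{sumJ}. Letting $\eps\downarrow0$ gives \eqref{sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}]
Put $U_n=2^nU(2^{-n})$. For $n\ge3$, estimate \eqref{sub} with $f=h$ and Young's inequality give
$$
U_n\le N(1+K+U_{n-2})^\theta K^{1-\theta}\le\tfrac12U_{n-2}+N(1+K).
$$
With \eqref{U0} this shows that $U_n\le N(1+K)$ for all $n\ge1$.

Next apply \eqref{sub} to $f=hI_{S_n}$, where
$$
S_n=\{(t,x):t\in[0,1],\ Y_t(2^{-n-1})\le|x|^2<Y_t(2^{-n})\}.
$$
We obtain
$$
U_n-\tfrac12U_{n+1}\le N(1+K)^\theta\|hI_{S_n}\|,\qquad n\ge3 .
$$
The sets $S_n$ are disjoint. By \eqref{super} and H\"older's inequality, for every $n_0\ge1$,
$$
\sum_{n=3}^{n_0+2}U_n\le N(1+K)n_0^{1-1/m}.
$$
Consequently $U_n\le1/32$ for some $n\le N(1+K)^m$.

For this $n$ let $\ell=2^{-n}$ and $T=\ell/(16N_0)$. By \eqref{Lam},
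$$
(\ell/2)Y_T(\ell/2)\le\Lambda_T(\ell)\le\ell/8,
$$
so that $P(|x_T|\le1/2)\ge\ell/2$. On the other hand, there is no drift after $\tau_1$, and therefore
$$
P(\tau_1\le T,\ |x_T|\le1/2)\le4E|x_T-x_{T\wedge\tau_1}|^2\le4N_0T=\ell/4 .
$$
Hence $P(\tau_1>T)\ge\ell/4\ge T$, and $T\ge\exp(-N(1+K)^m)$.
\end{proof}

\section{A parabolic Aleksandrov inequality with the best exponent}\label{sec3}

For integers $1\le l<n\le d$ put $c=\delta^4(n-l)/l$. Consider the tridiagonal matrix $(M_{ij})_{i,j=0}^{l-1}$ with
$$
M_{j,j-1}=-\frac{jc}{1+c},\qquad M_{jj}=\frac{n-j+jc}{1+c},\qquad M_{j,j+1}=-\frac{n-j}{1+c},
$$
and let $\kappa_{n,l}$ be its smallest eigenvalue. Define
\begin{equation}\label{dstar}
d_*=\max\Big(\frac d2,\ \max_{1\le l<n\le d}\kappa_{n,l}\Big).
\end{equation}
This is the number $P_d(\delta^{-4})$ of \cite{CTW}, where it is shown that $d_*<d$. Note that $\kappa_{n,1}=n/(1+(n-1)\delta^4)>1$.

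For symmetric $H$ set
$$
\cP(H)=\inf\{\tfrac12\tr(\sigma^2H):\sigma\in\bS_\delta\}.
$$
Throughout the section $r\in(d_*,d)$ is not an integer, $k=\lfloor r\rfloor$, and constants $N$ depend only on $d,\delta,r$.

\begin{theorem}\label{thM}
Let $v$ be continuous in $\bar C_{T,R}$, of class $C^{1,2}$ in its interior, and nonnegative on $\partial'C_{T,R}$. Then
\begin{equation}\label{main}
(\max v_-)^{r+1}\le NR^{2r-d}\int_{C_{T,R}}(\partial_tv)_+\big(\cP(D^2v)\big)_+^r\,dxdt .
\end{equation}
\end{theorem}

We first state the algebraic facts that we need. Let $e_j(H)$ be the $j$th elementary symmetric function of the eigenvalues of $H$, with $e_0=1$. Let $\bar\Gamma_k$ be the closure of $\{e_1>0,\dots,e_k>0\}$. It is a convex cone containing the nonnegative matrices, and $e_k=0$ on its boundary.

Put $\det_lH=\det H$ if $H$ has at most $l$ negative eigenvalues, and $\det_lH=0$ otherwise. This function is continuous. For $H\in\bar\Gamma_k$ define
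\begin{equation}\label{Q}
\cQ(H)=(-1)^{k-1}\int_0^\infty s^{r-d-1}
\Big(\det\nolimits_{k-1}(sI-H)-\sum_{j=0}^k(-1)^je_j(H)s^{d-j}\Big)ds .
\end{equation}
Finally, fix $\omega\in(1/2,r/d)$, put $\eta=(1-\omega)/(d-1)$, and let
$$
\cP_\eta(H)=\inf\{\tr(aH):a\ge\eta I,\ \tr a=1\}.
$$

\begin{theorem}[Chen, Trudinger, Wang \cite{CTW}]\label{thCTW}
For $H\in\bar\Gamma_k$, the integral of the absolute value of the integrand in \eqref{Q} is at most $N|H|^r$. Moreover, $\cQ(I)>0$ and
$$
\cQ(H)\le Ne_k(H)^{r/k},\qquad
\cQ(H)\le N\big(\cP_\eta(H)\big)_+^r,\qquad
\cQ(H)\le N\big(\cP(H)\big)_+^r .
$$
\end{theorem}

In \cite{CTW} this function is called $Q_{d,k,r}$. Its integral representation and the value $\cQ(I)=d!/\prod_{j=0}^d|r-j|$ come from the proof of Proposition 3.2 there. The first inequality is their Proposition 4.2. The other two are the matrix inequalities of their Sections 6--8, which require $r>d(1-(d-1)\eta)=d\omega$ and $r>d_*$, respectively. For $d=2$ all three can be read off from the formula
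$$
\cQ(H)=\frac{\lambda_{\max}^{r-1}}{r-1}\Big(\frac{\lambda_{\max}}r+\frac{\lambda_{\min}}{2-r}\Big),
$$
where $\lambda_{\min}\le\lambda_{\max}$ are the eigenvalues of $H$.

An integral inequality for $\cQ(D^2z)$ is derived in \cite{CTW} from Morse theory. We show that one can insert the weight $\partial_tz$ in such an inequality. To do so we apply Morse theory to the time at which the graph of $z(t,\cdot)$ crosses a paraboloid. Set
$$
z^0(t,x)=t+|x|^2/2-2 .
$$

\begin{lemma}\label{lemM}
Let $z=z^0+\psi$, where $\psi$ is continuous, has compact support in $\bR^{d+1}$, and has bounded generalized derivatives $\partial_t\psi$ and $D^2\psi$. If $\partial_tz\ge0$ and $D^2z\in\bar\Gamma_k$ almost everywhere, then
\begin{equation}\label{qc}
\int_{\bR^{d+1}}\big(\partial_tz\,\cQ(D^2z)-\cQ(I)\big)\,dxdt\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $O$ be a bounded open set containing the support of $\psi$. We claim that for $s\ne1$ and $0\le l\le d$
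\begin{equation}\label{morse}
(-1)^l\int_O\big(\partial_tz\,\det\nolimits_l(sI-D^2z)-\det\nolimits_l(sI-I)\big)\,dxdt\ge0,
\end{equation}
with equality for $l=d$. Mollifying $\psi$ and multiplying it by $1-\eps$, we may assume in proving this that $\psi$ is smooth and $\partial_tz>0$.

Define $\Phi(t,x)=(u,\xi)\in\bR\times\bR^d$ by
$$
\xi=sx-Dz,\qquad u=z-s|x|^2/2+\xi\cdot x .
$$
Since $du=\partial_tz\,dt+x\cdot d\xi$, the Jacobian of $\Phi$ is $\partial_tz\det(sI-D^2z)$.

For fixed $(u,\xi)$, the equation
$$
z(\Theta(x),x)=s|x|^2/2-\xi\cdot x+u
$$
defines a smooth function $\Theta$ on $\bR^d$. Differentiating it, we see that $\Phi^{-1}(u,\xi)$ consists exactly of the points $(\Theta(x),x)$ with $D\Theta(x)=0$, and that at these points
$$
\partial_tz\,D^2\Theta=sI-D^2z .
$$
By Sard's theorem, $\Theta$ is a Morse function for almost all $(u,\xi)$. For large $|x|$ it coincides with the function $\Theta^0$ corresponding to $\psi=0$, which is quadratic with Hessian $(s-1)I$.

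Let $m_j$ and $m_j^0$ be the numbers of critical points of index $j$ of $\Theta$ and $\Theta^0$. Apply the Morse inequalities \cite[\S5]{Mi} on a large ball, to $\Theta$ if $s>1$ and to $-\Theta$ if $s<1$. In both cases they say that $\sum_j(m_j-m_j^0)X^j$ is the product of $1+X$ and a polynomial with nonnegative coefficients. In other words,
$$
(-1)^l\sum_{j\le l}(-1)^j(m_j-m_j^0)\ge0,
$$
with equality for $l=d$. Preimages of $(u,\xi)$ outside $O$ contribute equally to $m_j$ and $m_j^0$, so we may count only those in $O$. Integrating in $(u,\xi)$ and using the area formula, we get \eqref{morse}.

For $l=d$ the left side of \eqref{morse} is a polynomial in $s$. Hence
$$
\int_O\big(\partial_tz\,e_j(D^2z)-e_j(I)\big)\,dxdt=0,\qquad0\le j\le d .
$$
Use these identities to insert the sum from \eqref{Q} into \eqref{morse} with $l=k-1$. Then multiply by $s^{r-d-1}$ and integrate over $s>0$. Fubini's theorem applies by Theorem \ref{thCTW}, and \eqref{qc} follows.
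\end{proof}

\begin{proof}[Proof of Theorem \ref{thM}]
Shrinking the cylinder and adding a small constant to $v$, we may assume that $v$ is of class $C^{1,2}$ up to the boundary. Inequality \eqref{main} is invariant under separate dilations of $t$, $x$, and $v$. So we may also assume that $T=R=1$ and $\min v=-4$.

\emph{Step 1. The obstacle.} For $t\le1$ and $|x|\le1$ put
$$
\bar v(t,x)=\min_{t_+\le s\le1}v(s,x),\qquad W=\min(z^0,\bar v).
$$
Elsewhere put $W=z^0$. On the boundary of $(-\infty,1]\times\bar B_1$ we have $\bar v\ge0$ and $z^0\le-1/2$. Also $W=z^0$ for $t\le-3$. It follows that $W$ is nondecreasing in $t$, and that $W-z^0$ is Lipschitz continuous, has compact support, takes values in $[-4,0]$, and is semiconcave in $x$ uniformly in $t$.

\emph{Step 2. The envelope.} Let $\Gamma=\bar\Gamma_k\cap\{\cP_\eta\ge0\}$. This closed convex cone contains the nonnegative matrices and lies in $\{\tr H\ge0\}$. By Theorem \ref{thCTW},
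\begin{equation}\label{bdry}
\cQ\le0\quad\text{on }\partial\Gamma .
\end{equation}
Let $\Gamma^*$ be the set of positive definite $a$ with $\tr(aH)\ge0$ for all $H\in\Gamma$. These inequalities, in turn, characterize $\Gamma$. Call a continuous function on $\bR^d$ $\Gamma$-subharmonic if it is subharmonic for each operator $a^{ij}D_{ij}$ with constant $a\in\Gamma^*$.

Let $z(t,\cdot)$ be the supremum of the $\Gamma$-subharmonic functions lying below $W(t,\cdot)$, and put $\psi=z-z^0$. Then $-4\le\psi\le0$, and $z$ is nondecreasing in $t$.

The set of $\phi$ for which $|x|^2/2+\phi$ is $\Gamma$-subharmonic is convex and is invariant under translations and addition of constants. Therefore $\psi$ inherits the Lipschitz constant of $W-z^0$. Being a continuous supremum, $z(t,\cdot)$ is itself $\Gamma$-subharmonic. By semiconcavity of the obstacle, for some constant $L$ and every $y$ the function
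$$
\tfrac12\big(\psi(t,\cdot+y)+\psi(t,\cdot-y)\big)-L|y|^2
$$
lies below $(W-z^0)(t,\cdot)$, and hence below $\psi(t,\cdot)$. Thus $D^2z$ is bounded above. As $\Delta z\ge0$, it is bounded, and $D^2z\in\Gamma$ almost everywhere.

The tangent plane of $z^0(t,\cdot)$ at a point with $|x|\ge4$ lies below $W(t,\cdot)$. So $\psi$ vanishes for $|x|\ge4$, as well as for $t\notin[-3,1]$. Lemma \ref{lemM} now applies. Since $\partial_tz=1$ and $D^2z=I$ almost everywhere on $\{z=z^0\}$, it gives
\begin{equation}\label{meas}
\cQ(I)\,|\{z<z^0\}|\le\int_{\{z<z^0\}}\partial_tz\,\cQ(D^2z)\,dxdt .
\end{equation}

\emph{Step 3. The right side of \eqref{meas}.} Almost everywhere on $\{z<W\}$ we have $D^2z\in\partial\Gamma$. Indeed, suppose that $z(t,y)<W(t,y)$ and that $z(t,\cdot)$ has at $y$ a second order Taylor polynomial $\pi$ with Hessian in the interior of $\Gamma$. Choose $\eps$ and then $\rho$ small, and replace $z(t,x)$ for $|x-y|<\rho$ with
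$$
\max\big(z(t,x),\ \pi(x)-\eps|x-y|^2+\eps\rho^2/2\big).
$$
This produces a larger $\Gamma$-subharmonic function below $W(t,\cdot)$, which is impossible. By \eqref{bdry}, the contribution of $\{z<W\}$ is nonpositive.

On the rest of $\{z<z^0\}$ we have $z=\bar v$. If $t<0$ or $\bar v(t,x)<v(t,x)$, then $\bar v(\cdot,x)$ is constant near $t$. So $\partial_tz=0$ at almost all such points. At the remaining points $z=v$, and almost everywhere there $\partial_tz=\partial_tv$ and $D^2z=D^2v$. By the last inequality in Theorem \ref{thCTW}, the right side of \eqref{meas} is at most $N$ times the integral in \eqref{main}.

\emph{Step 4. The left side of \eqref{meas}.} Let $v(t_0,x_0)=-4$ and $t\in[-1,0]$. Then $z(t,x_0)\le-4$, and $z(t,x)\le z^0(t,x)\le0$ for $|x-x_0|\le1$.

For $x\ne x_0$, let $a(x)$ have eigenvalue $\omega$ in the direction of $x-x_0$ and eigenvalue $\eta$ in the orthogonal directions. Then $a^{ij}D_{ij}z\ge\cP_\eta(D^2z)\ge0$. Also $a^{ij}D_{ij}|x-x_0|^\alpha=0$ for $\alpha=2-1/\omega>0$. The maximum principle in the punctured ball gives
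$$
z(t,x)\le-4+4|x-x_0|^\alpha,\qquad|x-x_0|\le1 .
$$
Thus $z<-3\le z^0$ when $t\in[-1,0]$ and $|x-x_0|^\alpha<1/4$. The left side of \eqref{meas} is therefore at least $1/N$, which proves \eqref{main}.
\end{proof}

\begin{corollary}\label{corS}
Let $B=E\int_0^{\tau_1}|b_t|\,dt$. For Borel sets $S\subset\bR^{d+1}$ and $S'\subset\bR^d$,
$$
E\int_0^{\tau_1}I_S(t,x_t)\,dt\le N\big(|S|^{1/(r+1)}+B\big),\qquad
E\int_0^{\tau_1}I_{S'}(x_t)\,dt\le N\big(|S'|^{1/r}+B\big).
$$
\end{corollary}

\begin{proof}
Take a smooth $f$ with $0\le f\le1$, and solve $\partial_tv+\cP(D^2v)=f$ in $[-1,2)\times B_2$ with $v=0$ on the parabolic boundary. By the Evans--Krylov theory and interior gradient estimates (see \cite{CC,Wa}), the solution is continuous up to the boundary and of class $C^{1,2}$ inside, $-3\le v\le0$, and $|Dv|\le N$ in $\bar C_1$.

The equation implies $(\partial_tv)_+(\cP(D^2v))_+^r\le f^{r+1}$. By It\^o's formula and Theorem \ref{thM},
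$$
E\int_0^{\tau_1}f(t,x_t)\,dt\le-v(0,0)+NB\le N\|f\|_{L_{r+1}}+NB .
$$
Monotone convergence gives the first assertion for open sets, and outer regularity gives it for Borel sets.

For $f=f(x)$, solve $\cP(D^2v)=f$ in $B_2$ with zero boundary values instead. Again $v\le0$, and $|Dv|\le N$ in $\bar B_1$. Theorem \ref{thM} applied to $(1-t)v(x)$ gives $\max|v|\le N\|f\|_{L_r(\bR^d)}$, and we finish in the same way.
\end{proof}

\section{Green's functions and mixed norm estimates of potentials}\label{sec4}

Fix $\uR\in(0,\infty]$. We prove \eqref{est} in the stronger form
\begin{equation}\label{full}
E\int_0^\infty e^{-\lambda t}f(t,x_t)\,dt\le
N\lambda^{d/(2p)+1/q-1}
\big\|I_{t\ge0}\,e^{-\xi\sqrt\lambda(|x|+\sqrt t)}f\big\|_{L_{p,q}} .
\end{equation}
To say that \eqref{full} holds with $d_0,N,\xi$ means that it holds for all Borel $f\ge0$, all positive $\lambda\ge\uR^{-2}$, and all $p,q\in[1,\infty]$ with $d_0/p+1/q\le1$.

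As in \cite{Kr21b,Kr23}, we measure small drifts along trajectories. Let $\hat b_R$ be the least constant such that
$$
E\Big(\int_\gamma^{\tau^\gamma_\rho}|b_t|\,dt\,\Big|\,\cF_\gamma\Big)\le\hat b_R\,\rho
$$
for all finite $\rho\le R$ and all stopping times $\gamma$. If $|b_t|\le h(t,x_t)$, \eqref{p0} holds, and \eqref{morrey} holds for $R\le\uR$, then Theorem \ref{thK} gives
\begin{equation}\label{hatb}
\hat b_{\uR}\le N(d,\delta,p_0)(1+K)^{d/p_0}K^{1/q_0}.
\end{equation}

These are our main results.

\begin{theorem}\label{thA}
For every $d_0>d_*$ there exist $\eps,N,\xi>0$, depending only on $d,\delta,d_0$, such that \eqref{full} holds with $d_0,N,\xi$ whenever $\hat b_{\uR}\le\eps$.
\end{theorem}

\begin{theorem}\label{thB}
Assume \eqref{p0}, let $|b_t|\le h(t,x_t)$, and let \eqref{morrey} hold for all $R\le\uR$ with some $K<\infty$. Then \eqref{full} holds with some $d_0\in(1,d)$ and $N,\xi>0$ depending only on $d,\delta,p_0,K$.
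\end{theorem}

By dilation it suffices to treat $\lambda=1$ and $\uR=1$. In both theorems there is a $\varkappa\in(0,1)$, depending only on the permitted quantities, such that
\begin{equation}\label{stay}
P(\tau_R^\gamma-\gamma>\varkappa R^2\mid\cF_\gamma)\ge\varkappa,\qquad R\le1 .
\end{equation}
For Theorem \ref{thB} this is Theorem \ref{thE}. For Theorem \ref{thA} take $\eps\le1/8$ and $\varkappa=1/(16N_0)$. If $\tau_R^\gamma-\gamma\le\varkappa R^2$, then either the drift or the martingale part has moved by $R/2$. By the Chebyshev and Doob inequalities, this has conditional probability at most $2\eps+4N_0\varkappa\le1/2$.

We treat the parabolic and elliptic Green's functions together. Let $X$ be either $\bR^{d+1}$ with the metric $\max(|t-t'|^{1/2},|x-x'|)$, or $\bR^d$ with the usual metric. Accordingly, let $X_t$ be $(t,x_t)$ or $x_t$. If $Q$ is a ball in $X$, then $nQ$ is the concentric ball with $n$ times the radius.

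Fix a finite stopping time $\gamma_0$ and an event $A\in\cF_{\gamma_0}$ of positive probability. Write $E_A$ for the expectation given $A$, and define $G$ on $X$ by
$$
\int_XfG=E_A\int_{\gamma_0}^\infty e^{\gamma_0-t}f(X_t)\,dt .
$$
This density exists by Theorem \ref{thK}, and its integral is $1$. The following lemma is the argument of \cite{FS} in the form used in \cite{Kr21}.

\begin{lemma}\label{lemFS}
Let $Q$ be a ball of radius $R\le1$, and let $f\ge0$ vanish outside $Q$. Suppose that
$$
E\Big(\int_\gamma^{\tau_R^\gamma}f(X_t)\,dt\,\Big|\,\cF_\gamma\Big)\le MR^2
$$
for every stopping time $\gamma$. Then $\int_QfG\le e\varkappa^{-2}M\int_{2Q}G$.
\end{lemma}

\begin{proof}
Let $\gamma_1$ be the first $t\ge\gamma_0$ with $X_t\in\bar Q$, and let $\gamma_{n+1}$ be the first such $t\ge\tau_R^{\gamma_n}$. The disjoint intervals $[\gamma_n,\tau_R^{\gamma_n})$, $n\ge1$, cover all the time after $\gamma_0$ spent in $Q$, and on them $X_t\in2Q$. Put $\Sigma=\sum_{n\ge1}E_Ae^{\gamma_0-\gamma_n}$. The hypothesis gives $\int_QfG\le MR^2\Sigma$, and \eqref{stay} gives $\int_{2Q}G\ge e^{-1}\varkappa^2R^2\Sigma$.
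\end{proof}

We need two facts from real analysis. The first is Gehring's lemma. The second belongs to the perturbation method of Caffarelli and Peral \cite{CP}; see also \cite{Sh}.

\begin{lemma}\label{lemR}
Let $G\ge0$ have unit integral over $X$. Let $n>1$, $n'=n/(n-1)$, and $M\ge1$.

\emph{(i)} Suppose that $(G^{n'})_Q^{1/n'}\le M(G)_{2Q}$ for all balls $Q$ of radius at most $1$. Then $\|G\|_{L_s}\le N$ for some $s>n'$, where $s$ and $N$ depend only on $d,n,M$.

\emph{(ii)} For every $s\in(1,n')$ there exist $\eps,N>0$, depending only on $d,n,s,M$, with the following property. If
\begin{equation}\label{Ainf}
\int_SG\le M\big((|S|/|Q|)^{1/n}+\eps\big)\int_{2Q}G
\end{equation}
for all balls $Q$ of radius at most $1$ and all Borel $S\subset Q$, then $\|G\|_{L_s}\le N$.
\end{lemma}

\begin{proof}
(i) The local form of Gehring's lemma (\cite{GM}; see \cite[Proposition 1.3]{GS} for the parabolic case) bounds $\|G\|_{L_s(Q)}$, for balls $Q$ of a fixed small radius, by $N$ times the integral of $G$ over the concentric unit ball. Sum over a covering of $X$ with bounded overlap.

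(ii) Put $F(u)=\int GI_{G>u}$. Let $u\ge u_0(d)$ be so large that $(G)_Q<u$ for all balls of radius at least $1/5$. Almost every point of $\{G>u\}$ is the center of a largest ball on which $G$ has average $u$. By Vitali's lemma we can select disjoint such balls $Q_i$ so that the $5Q_i$ cover almost all of $\{G>u\}$. Note that
$$
(G)_{10Q_i}\le u,\qquad u|Q_i|\le2\int_{Q_i}GI_{G>u/2}.
$$

Let $L>1$ and $\eps=L^{1-n'}$. Put $S_i=5Q_i\cap\{G>Lu\}$, and define $g_i$ by $\int_{S_i}G=g_iu|Q_i|$. Then $|S_i|\le g_i|Q_i|/L$. By \eqref{Ainf} for the ball $5Q_i$ and Young's inequality,
$$
g_i\le N\big((g_i/L)^{1/n}+\eps\big)\le g_i/2+NL^{1-n'},
$$
where $N$ is independent of $L$. Summing over $i$, we get
$$
F(Lu)\le NL^{1-n'}F(u/2).
$$
Take $s_1\in(s,n')$ and choose $L$ so that $NL^{1-n'}\le(2L)^{1-s_1}$. Iteration gives $F(u)\le\min(1,Nu^{1-s_1})$. Hence $\int G^s=(s-1)\int_0^\infty u^{s-2}F(u)\,du\le N$.
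\end{proof}

\begin{proof}[Proof of Theorems \ref{thA} and \ref{thB}]
Write
$$
\mathcal R f=E_A\int_{\gamma_0}^\infty e^{\gamma_0-t}f(t,x_t)\,dt .
$$

\emph{Step 1.} We show that
\begin{equation}\label{two}
\mathcal Rf\le N\|f\|_{L_{d_0+1}(\bR^{d+1})},\qquad
\mathcal Rf\le N\|f\|_{L_{d_0}(\bR^d)}\ \ \text{if }f=f(x).
\end{equation}

For Theorem \ref{thA} choose a noninteger $r\in(d_*,\min(d_0,d))$. Let $n=r+1$ if $X=\bR^{d+1}$, and $n=r$ if $X=\bR^d$. After dilation, the conditional version of Corollary \ref{corS} shows that $f=I_S$ satisfies the hypothesis of Lemma \ref{lemFS} with $M=N((|S|/|Q|)^{1/n}+\hat b_1)$. This gives \eqref{Ainf} with a constant independent of $\eps$. Apply Lemma \ref{lemR} (ii) with $s$ conjugate to $d_0+1$ or to $d_0$, respectively. This fixes $\eps$ and proves \eqref{two}.

For Theorem \ref{thB} let $n=d+1$ or $n=d$, respectively. Use Theorem \ref{thK} with $(p,q)=(d+1,d+1)$ or $(d,\infty)$, together with \eqref{morrey}. It shows that any $f\ge0$ vanishing outside $Q$ satisfies the hypothesis of Lemma \ref{lemFS} with $M=N(f^n)_Q^{1/n}$. By duality, Lemma \ref{lemR} (i) applies. Since also $\|G\|_{L_1}=1$, both estimates \eqref{two} hold for every $d_0<d$ sufficiently close to $d$.

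\emph{Step 2.} We pass to mixed norms by the interpolation of Nazarov \cite{Na}. Besides \eqref{two}, we have $\mathcal Rf\le\|f\|_{L_1(\bR)}$ if $f=f(t)$. Let $d_0/p+1/q=1$ and $\|f\|_{L_{p,q}}=1$. The cases $p=\infty$ and $q=\infty$ are already covered.

If $q\le p<\infty$, put
$$
\phi(t)=\|f(t,\cdot)\|_{L_p},\qquad f_1=(f^p\phi^{q-p})^{1/(d_0+1)},\qquad f_2=\phi^q .
$$
If $p<q<\infty$, put
$$
\phi(x)=\|f(\cdot,x)\|_{L_q},\qquad f_1=(f^q\phi^{p-q})^{1/(d_0+1)},\qquad f_2=\phi^{p/d_0}.
$$
Here $f_1=0$ where $\phi=0$. In both cases $f=f_1^\vartheta f_2^{1-\vartheta}\le f_1+f_2$ almost everywhere, with $\vartheta=(d_0+1)/\max(p,q)\le1$. The function $f_1$ has unit norm in $L_{d_0+1}$, and $f_2$ has unit norm in $L_1(\bR)$ or $L_{d_0}(\bR^d)$. Therefore
\begin{equation}\label{cond}
\mathcal Rf\le N\|f\|_{L_{p,q}}
\end{equation}
with $N$ independent of $p,q$. If $c:=d_0/p+1/q\in(0,1)$, then \eqref{cond} follows from $\mathcal Rf\le(\mathcal Rf^{1/c})^c$ and the case of the pair $(cp,cq)$. For $c=0$ it is obvious. As $A$ is arbitrary, \eqref{cond} holds for the conditional expectation given $\cF_{\gamma_0}$.

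\emph{Step 3.} Let $\tau^0=0$, and let $\tau^{j+1}$ be $\tau_1^\gamma$ with $\gamma=\tau^j$. Define $\xi>0$ by $e^{-4\xi}=1-\varkappa(1-e^{-\varkappa})$. By \eqref{stay}, $Ee^{-\tau^j}\le e^{-4\xi j}$. For $t\le\tau^{j+1}$ we have $|x_t|+\sqrt t\le2(j+1)$. Applying \eqref{cond} at the times $\tau^j$ to $\tilde f=I_{t\ge0}e^{-\xi(|x|+\sqrt t)}f$, we conclude that
$$
E\int_0^\infty e^{-t}f(t,x_t)\,dt
\le N\sum_{j\ge0}e^{2\xi(j+1)}e^{-4\xi j}\|\tilde f\|_{L_{p,q}}
\le N\|\tilde f\|_{L_{p,q}} .
$$
This is \eqref{full} with $\lambda=1$.
\end{proof}

\begin{remark}
Step 3 also gives \eqref{full} for $0<\lambda<\uR^{-2}$, with $N$ and $\xi$ depending in addition on $\lambda\uR^2$. If $h$ is bounded or belongs to $L_{d+2}(\bR^{d+1})$, then \eqref{hatb} with $p_0=q_0=d+1$ shows that $\hat b_R\to0$ as $R\downarrow0$. For such $h$, every $d_0>d_*$ is therefore admissible.
\end{remark}

\begin{remark}
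For $\delta=1$ the matrices defining $\kappa_{n,l}$ have the eigenvector $(l-j)_{j=0}^{l-1}$ with eigenvalue $1$. By continuity, $d_*=d/2$ when $d\ge3$ and $\delta$ is close to $1$. In that case Theorem \ref{thA} reaches every pair with $d/p+2/q<2$, as for the Wiener process.
\end{remark}

In \cite{Kr21b} the constant $d_0$ also governs the summability required of a small drift. The same is true of the best constant.

\begin{corollary}\label{corD}
Let $d_0>d_*$, and let $p_1,q_1\in[1,\infty]$ satisfy $d_0/p_1+1/q_1\le1$. There is an $\eps_1=\eps_1(d,\delta,d_0)>0$ such that the conclusion of Theorem \ref{thA} holds whenever $b_t$ is bounded, $|b_t|\le h(t,x_t)$, and
\begin{equation}\label{wide}
\|h\|_{L_{p_1,q_1}(C_R(t,x))}\le\eps_1R^{d/p_1+2/q_1-1}
\end{equation}
for all $(t,x)$ and $R\le\uR$. The constants are independent of $\sup|b_t|$.
\end{corollary}

\begin{proof}
Since $\hat b_R\le R\sup|b_t|$, we have $\hat b_R\le\eps$ for small $R$. Suppose that this holds for some $R$, and let $R\le\rho\le\min(2R,\uR)$. Apply the conditional estimate \eqref{cond}, dilated to $\lambda=R^{-2}$, to the restriction of $h$ to $C_\rho(\gamma,x_\gamma)$. It gives
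$$
E\Big(\int_\gamma^{\tau_\rho^\gamma}|b_t|\,dt\,\Big|\,\cF_\gamma\Big)\le N(d,\delta,d_0)\eps_1\rho .
$$
If $N\eps_1\le\eps$, then $\hat b_{\min(2R,\uR)}\le\eps$. By induction, $\hat b_{\uR}\le\eps$.
\end{proof}

\section{Sharpness of the results}\label{sec5}

\begin{theorem}\label{thS1}
No $d_0<d_*$ is admissible for the class of processes \eqref{proc} with $b=0$.
\end{theorem}

\begin{proof}
Otherwise \eqref{est} holds in this class with $q=\infty$ and some $p\in(1,d_*)$. Consider a diffusion with smooth coefficient $\sigma(x)\in\bS_\delta$ and no drift, started in $B_1$. Its exit time $\tau$ from $B_1$ satisfies $E\tau\le N(d,\delta)$. The Markov property at integer times gives
$$
E\int_0^\tau f(x_t)\,dt\le N\|f\|_{L_p(\bR^d)}\sum_{j\ge0}P(\tau>j)\le N\|f\|_{L_p(\bR^d)} .
$$
By It\^o's formula,
$$
\max_{\bar B_1}u\le N\big\|\big(\tr(\sigma^2D^2u)\big)_-\big\|_{L_p(B_1)}
$$
for all smooth $u$ vanishing on $\partial B_1$. Mollification extends this to measurable $\sigma$ with the same $N$. For $1<p<d_*$ such an estimate is false, by \cite[Sections 10--12]{CTW} if $d\ge3$ and by Pucci's radial example \cite{Pu,AIM} if $d=2$.
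\end{proof}

The limits of Theorem \ref{thB} are seen already for $\sigma_t=I$.

\begin{theorem}\label{thS2}
Let $p_0,q_0,p\in[1,\infty)$ and $q\in[1,\infty]$ satisfy
$$
\frac d{p_0}+\frac1{q_0}\ge1,\qquad\frac dp+\frac1q\ge1,
$$
with at least one inequality strict. Then there is an $h$ with compact support such that
\begin{equation}\label{gen}
\sup_{R,t,x}R^{1-d/p_0-2/q_0}\|h\|_{L_{p_0,q_0}(C_R(t,x))}<\infty,
\end{equation}
but \eqref{est} does not hold uniformly over the processes with $\sigma_t=I$ and bounded drift satisfying $|b_t|\le h(t,x_t)$.
\end{theorem}

\begin{proof}
Choose $s$ near $1/2$, $\eps>0$, and $\beta\in(0,1)$ so that
\begin{equation}\label{choice}
1-\frac d{p_0}<\beta<\frac{2(1-s)}{q_0},\qquad
2(1-s)\Big(1-\frac1q\Big)+2\eps<\frac dp .
\end{equation}
This is possible with $s>1/2$ if the first hypothesis is strict, and with $s<1/2$ if the second one is.

Let $\cC\subset[0,1]$ be the self-similar Cantor set of dimension $s$ generated by two end intervals of equal length. Put $g(t)=\dist(t,\cC)$. For a large $\kappa$ and $\rho\in(0,1)$ define
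$$
h=\frac{\kappa I_{C_2}}{(g(t)+|x|^2)^{1/2}},\qquad
b(t,x)=-\frac{\kappa I_{C_2}\,x}{g(t)+\rho^2+|x|^2}.
$$
Then $b$ is bounded, and $|b|\le h\le\kappa g^{-\beta/2}|x|^{\beta-1}$. For every interval $J$ and $u\le|J|$ we have $|J\cap\{g<u\}|\le N|J|^su^{1-s}$. With the first condition in \eqref{choice}, this gives
$$
\|g^{-\beta/2}\|_{L_{q_0}(t,t+R^2)}\le NR^{2/q_0-\beta},\qquad
\big\||\cdot|^{\beta-1}\big\|_{L_{p_0}(x+B_R)}\le NR^{d/p_0+\beta-1},
$$
and \eqref{gen} follows.

Let $x_t$ solve $dx_t=dw_t+b(t,x_t)\,dt$ with $x_0=0$. The set $\cC_\rho=[0,1]\cap\{g\le\rho^2\}$ has measure comparable to $\rho^{2(1-s)}$. Fix $t_0\in\cC_\rho$, and for $t\in[0,t_0]$ put
$$
\vartheta=t_0-t+2\rho^2,\quad z=|x|^2/\vartheta,\quad
\phi(z)=(1-z^2)_+^3,\quad v=\vartheta^{-\eps}\phi(z).
$$
We have $g(t)+\rho^2\le\vartheta\le3$ and $z\phi''\ge\phi'$. Hence for $z\le1$
\begin{align*}
\vartheta^{1+\eps}\big(\partial_tv+\tfrac12\Delta v+b\cdot Dv\big)
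&\ge\eps\phi+(z+d)\phi'+2z\phi''+\kappa z|\phi'|\\
&\ge\eps\phi+(\kappa z-d-3)|\phi'| .
\end{align*}
Since $\phi(0)=1$ and $\phi'(0)=0$, this is nonnegative if $\kappa=\kappa(d,\eps)$ is large. Then $v(t,x_t)$ is a submartingale, and
$$
P(|x_{t_0}|<2\rho)\ge(2\rho^2)^\eps v(0,0)\ge(2\rho^2/3)^\eps .
$$
For the indicator of $\cC_\rho\times B_{2\rho}$, estimate \eqref{est} would now give
$$
\rho^{2(1-s)+2\eps}\le N\rho^{d/p+2(1-s)/q}.
$$
As $\rho\downarrow0$, this contradicts the second condition in \eqref{choice}.
\end{proof}

\begin{remark}
Under \eqref{p0}, condition \eqref{gen} is \eqref{morrey}. So no $d_0<d$ serves for all $K$ in Theorem \ref{thB}, and some smallness is necessary in Theorem \ref{thA} for each $d_0<d$. A dilation makes $\|h\|_{L_{p_0,q_0}}$ as small as we like without affecting the failure of the estimate. Hence \eqref{morrey} cannot be replaced with a bound on this norm. If $d/p_0+1/q_0>1$, then even $d_0=d$ is not admissible for large Morrey drifts.
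\end{remark}

\section{Maximum principles for parabolic equations}\label{sec6}

Let $\sigma(t,x)\in\bS_\delta$ and $b(t,x)\in\bR^d$ be Borel functions, and put
$$
Lu=\tfrac12\tr(\sigma^2D^2u)+b\cdot Du .
$$
We write $u\in W^{1,2}_{p,q}$ if $u,\partial_tu,Du,D^2u\in L_{p,q}$. Our estimates pass to $L$ by the approximation used in \cite[Theorem 5.1]{Kr21}.

\begin{theorem}
Let $h=|b|$ and $d_0$ be as in Theorem \ref{thB}. Alternatively, let $d_0,p_1,q_1$ be as in Corollary \ref{corD} and let $h=|b|$, not necessarily bounded, satisfy \eqref{wide}. Take a finite $R\le\uR$ and $p,q\in[1,\infty)$ with $d_0/p+1/q\le1$. If $u\in C(\bar C_R)$ is locally of class $W^{1,2}_{p,q}$ in the interior of $C_R$, then
$$
\max_{\bar C_R}u\le\max_{\partial'C_R}u+NR^{2-d/p-2/q}\|(\partial_tu+Lu)_-\|_{L_{p,q}(C_R)} .
$$
Here $N=N(d,\delta,p_0,K)$ in the first case and $N=N(d,\delta,d_0)$ in the second.
\end{theorem}

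\begin{proof}
By continuity it suffices to argue on slightly smaller cylinders, near which $u\in W^{1,2}_{p,q}$. Let $L_n$ be the operator with drift $bI_{|b|\le n}$. Then
$$
(\partial_tu+L_nu)_-\le(\partial_tu+Lu)_-+NI_{|b|>n}\big(|\partial_tu|+|D^2u|\big),
$$
and the last term tends to zero in $L_{p,q}$. So we may assume that $b$ is bounded and then, by mollification, that $u$ is smooth.

The stochastic equation with coefficients $\sigma,b$ now has a weak solution from any starting point \cite[Theorem 2.6.1]{Kr77}. Apply It\^o's formula to $u$ up to the exit time from the cylinder, which is at most $R^2$. The assertion follows from \eqref{full} with $\lambda=R^{-2}$.
\end{proof}

\end{document}
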